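\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{q}{Question}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}

\def\M{{\mathbb{M}}}
\def\P{{\mathcal{P}}}
\def\E{{\mathcal{E}}}
\def\V{{\mathcal{V}}}
\def\ep{\varepsilon}

\begin{document}

\title[A characterization of projection lattices]{A characterization of the projection lattices of von Neumann algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give synthetic axioms that characterize, among complete orthomodular lattices, the projection lattices of von Neumann algebras with no direct summand of type I$_1$, I$_2$ or I$_3$.
The same axioms cover the types I, II and III.
Two of them, semimodularity and a covering law that makes sense without atoms, already imply that a lattice with a spanning frame of order at least $4$ is the projection lattice of a Baer $^*$-ring.
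This extends von Neumann's coordinatization to lattices that are neither modular nor atomic.
\end{abstract}

\maketitle

\section{Introduction}
The projections of a von Neumann algebra $M$ form a complete lattice $\P(M)$, which is orthomodular with respect to $p^\perp=1-p$.
Since the work of Birkhoff and von Neumann \cite{BN, N1}, such a lattice has been viewed as a projective geometry, usually one without points.
Classical projective geometry rests on two theorems: a geometry determines its coordinates, and a few synthetic axioms guarantee that coordinates exist.
For von Neumann algebras the first theorem is known.
Dye \cite{Dy} treated isomorphisms that preserve orthogonality, and the work of Mori \cite{M1, M2} and Ayupov--Kudaybergenov \cite{AK} removed this assumption.

\begin{theorem}[{see \cite[Theorem 1.4]{M2}}]\label{mori}
Two von Neumann algebras without finite type I direct summands are real $^*$-isomorphic whenever their projection lattices are isomorphic as lattices.
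\end{theorem}

This paper is concerned with the second theorem.

\begin{q}
Which orthomodular lattices are projection lattices of von Neumann algebras?
\end{q}

Holland \cite[Section 4]{Ho} calls this the \emph{coordinatization problem}.
For type I$_\infty$ factors it was solved by the theorems of Piron \cite{Pi1}, Amemiya--Araki \cite{AA} and Sol\`er \cite{So}, see \cite[Theorem 4.1]{Ho}.
That solution starts from the atoms of the lattice.
Von Neumann \cite{N2} characterized the lattices of finite factors, equipped with a transition probability as an additional structure.
His solution starts from the modular law.
A factor of type II$_\infty$ or III offers neither atoms nor the modular law.
Bunce and Wright \cite{BW1} gave a characterization of a different nature, which is not limited to one type.
There the hypotheses concern the convex geometry of the set of all probability measures on the lattice, and the algebra is supplied by the theory of state spaces of operator algebras.
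We will assume no convex geometry and no spectral theory, and we will construct the algebra from the lattice operations.

Let us state the axioms.
Let $L$ be a complete orthomodular lattice, and put $b\ominus a:=b\wedge a^\perp$ for $a\le b$.
A pair $(a,b)$ is \emph{modular} if $(x\vee a)\wedge b=x\vee(a\wedge b)$ for all $x\le b$.
We say that $a$ is \emph{independent} of $b$ if $x\mapsto x\vee b$ is a bijection of the interval $[0,a]$ onto $[b,a\vee b]$.
In this case we write $a\oplus b$ for $a\vee b$.
For closed subspaces of a Hilbert space, independence means that the intersection is zero and the sum is closed.
\begin{itemize}
\item[(A1)] \emph{Semimodularity.} If $(a,b)$ is modular, then so is $(b,a)$.
\item[(A2)] \emph{Covering law.} If $a\not\le b$, then some nonzero $c\le a$ is independent of $b$.
\end{itemize}
Both conditions hold if $L$ is modular.
If $L$ is atomistic, (A2) is the usual covering law.

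An \emph{axis} of two orthogonal elements $e,f$ is an element $c$ with $c\oplus e=c\oplus f=e\vee f$.
A \emph{frame of order} $n\ge3$ is a family $e_1,\dots,e_n$ of mutually orthogonal elements, any two of which have an axis.
It is \emph{spanning} if $e_1\vee\dots\vee e_n=1$.
\begin{itemize}
\item[(A3)] \emph{Bisection.} For every frame one can choose axes $c_{ij}=c_{ji}$ of $e_i,e_j$ such that, with $d_{ij}:=(e_i\vee e_j)\ominus c_{ij}$, we have
\[
c_{ik}\le c_{ij}\vee c_{jk}\quad\text{and}\quad d_{ik}\le c_{ij}\vee d_{jk}\qquad(i,j,k\text{ distinct}).
\]
\end{itemize}
The model is an orthonormal system $(\ep_i)$, with $c_{ij}$ and $d_{ij}$ spanned by $\ep_i-\ep_j$ and $\ep_i+\ep_j$.
The axiom is a form of the harmonic conjugate condition in \cite{Ho}.

A \emph{state} of $L$ is a map $\mu\colon L\to[0,1]$ such that $\mu(1)=1$ and $\mu(\bigvee a_i)=\sum\mu(a_i)$ for every orthogonal family $(a_i)$.
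States give a measure of the angle between two elements:
\[
\delta(a,b):=\sup\{\mu(b^\perp)\mid \mu\text{ is a state with }\mu(a)=1\},\qquad\sup\emptyset:=0.
\]
The next two conditions play the roles of the axioms of Archimedes and of Cantor.
\begin{itemize}
\item[(A4)] If $\delta(a,b)=0$, then $a\le b$.
\item[(A5)] If $\delta(a_k,a_m)\to0$ as $k,m\to\infty$, then there is $a\in L$ with $\delta(a_m,a)\to0$ and $\delta(a,a_m)\to0$.
\end{itemize}
The last condition, in the spirit of Mayet \cite{Ma}, serves only to distinguish complex algebras from real ones.
\begin{itemize}
\item[(A6)] For every $a\in L$ there is an ortholattice automorphism $\gamma$ with $\gamma^4=\mathrm{id}$ such that each of $\gamma$ and $\gamma^2$ fixes exactly the elements that commute with $a$.
\end{itemize}

Every axiom refers to the ortholattice $L$ alone.
We say that an algebra has \emph{order} $n$ if its unit is a sum of $n$ mutually orthogonal equivalent projections.
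Our main result is the following.

\begin{theorem}\label{main}
Let $L$ be a complete orthomodular lattice and let $n\ge4$.
\begin{enumerate}
\item $L$ is isomorphic as an ortholattice to $\P(M)$ for a real von Neumann algebra $M$ of order $n$ if and only if $L$ has a spanning frame of order $n$ and satisfies {\rm(A1)--(A5)}.
\item $L$ is isomorphic as an ortholattice to $\P(M)$ for a complex von Neumann algebra $M$ of order $n$ if and only if $L$ has a spanning frame of order $n$ and satisfies {\rm(A1)--(A6)}.
\end{enumerate}
\end{theorem}

A von Neumann algebra has every finite order exactly when it has no finite type I direct summand.
Hence an algebra with no direct summand of type I$_1$, I$_2$ or I$_3$ is a direct sum of algebras of orders $n\ge4$.
The projection lattices of these algebras are therefore precisely the direct products of the lattices in (2).
In Section \ref{remarks} we show that the bound $n\ge4$ in (1) is sharp, and that (A5) is redundant in the properly infinite case.
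Theorems \ref{mori} and \ref{main} together give

\begin{corollary}
The assignment $M\mapsto\P(M)$ induces a bijection between the real $^*$-isomorphism classes of von Neumann algebras without finite type I direct summands and the isomorphism classes of complete lattices that admit an orthomodular orthocomplementation with spanning frames of all orders and with the properties {\rm(A1)--(A6)}.
\end{corollary}

The algebraic half of the proof uses only the first two axioms.

\begin{theorem}\label{baer}
Let $L$ be a complete orthomodular lattice that satisfies {\rm(A1)} and {\rm(A2)} and has a spanning frame of order $n\ge4$.
Then $L$ is isomorphic as an ortholattice to the projection lattice of a Baer $^*$-ring.
\end{theorem}

To prove Theorem \ref{baer}, we embed $L$ in a complemented modular lattice, apply von Neumann's theorem to the latter, and single out the elements of the resulting ring that have adjoints.
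Theorem \ref{main} then follows from a theorem of Gleason type, which has to be proved before the ring is known to contain the real numbers.

\section{Preliminaries}

\subsection{Terminology and quoted results}
We use \cite{MM} for orthomodular lattices, \cite{Be} for Baer $^*$-rings and \cite{Li} for real operator algebras.
All rings are unital.
A \emph{Baer $^*$-ring} is a $^*$-ring $A$ in which the right annihilator of every subset is $pA$ for a projection $p$.
Its projections form a complete orthomodular lattice $\P(A)$.
An \emph{AW$^*$-algebra} is a complex C$^*$-algebra that is a Baer $^*$-ring.
We regard von Neumann algebras as abstract $^*$-algebras.
A \emph{real von Neumann algebra} is a real C$^*$-algebra whose complexification is a von Neumann algebra.
Every complex von Neumann algebra is also a real one.

A ring $Q$ is \emph{regular} if $x\in xQx$ for all $x\in Q$.
Its principal right ideals are direct summands and form a complemented modular lattice under sum and intersection.
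The right annihilator of a finite subset is principal.
We will use three substantial results.

\begin{theorem}[{von Neumann \cite[Part II, Theorem 14.1]{N1}}]\label{vn}
A complemented modular lattice whose unit is the join of $n\ge4$ independent and pairwise perspective elements is isomorphic to the lattice of principal right ideals of a regular ring.
\end{theorem}

\begin{theorem}[{Pedersen \cite[Section 3.9]{Pe}}]\label{ped}
An AW$^*$-algebra with a separating family of linear states that are completely additive on projections is a von Neumann algebra.
\end{theorem}

\begin{theorem}[{Bunce--Wright \cite{BW2}}]\label{bw}
Every state of the projection lattice of a JBW-algebra with no type I$_2$ direct summand extends to a linear state of the algebra.
\end{theorem}

Theorem \ref{bw} extends the theorems of Gleason, Christensen \cite{Ch} and Yeadon \cite{Ye}.
We do not use it to prove that our axioms are sufficient.

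\subsection{Independence}
The following rules belong to the calculus of modular pairs developed in \cite{MM}.

\begin{lemma}\label{ind}
Let $L$ be an orthomodular lattice that satisfies {\rm(A1)}.
\begin{enumerate}
\item If $a$ is independent of $b$, then $a\wedge b=0$, the inverse of $x\mapsto x\vee b$ is $y\mapsto y\wedge a$, and $b$ is independent of $a$. Orthogonal elements are independent.
\item If $a,b$ are independent, then so are any $a_1\le a$ and $b_1\le b$.
\item If $(a\oplus b)\oplus c$ is defined, then so is $a\oplus(b\oplus c)$.
\item If $a\oplus b=c$, then $(c\ominus a)\oplus(c\ominus b)=c$.
\item If $d\le a\oplus b$ is independent of $b$, then $d\oplus b=a_1\oplus b$ for some $a_1\le a$. Moreover, $d\wedge(a_2\vee b)\ne0$ whenever $0\ne a_2\le a_1$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) If $x\le a$ and $y=x\vee b$, then also $y=(y\wedge a)\vee b$.
Therefore $a$ is independent of $b$ if and only if
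\begin{align}
(x\vee b)\wedge a&=x\quad\text{for all }x\in[0,a],\label{i1}\\
(y\wedge a)\vee b&=y\quad\text{for all }y\in[b,a\vee b].\label{i2}
\end{align}
Condition \eqref{i1} says that $a\wedge b=0$ and $(b,a)$ is modular.
Condition \eqref{i2} is equivalent to $(y\wedge a)\vee b=y\wedge(a\vee b)$ for all $y\ge b$.
By taking orthocomplements, this says that $(a^\perp,b^\perp)$ is modular.
Both conditions are symmetric by (A1).
For orthogonal elements they follow from the orthomodular law.

(2) The order isomorphism $[0,a]\to[b,a\vee b]$ maps $[0,a_1]$ onto $[b,a_1\vee b]$. Now use symmetry.

(3) Compose the isomorphisms $[0,a]\to[b,a\vee b]\to[b\vee c,a\vee b\vee c]$.

(4) Apply the orthocomplementation of $[0,c]$ to \eqref{i1} and \eqref{i2}.

(5) Put $a_1:=a\wedge(d\vee b)$ and use the isomorphisms $[0,a_1]\to[b,d\vee b]\to[0,d]$.
\end{proof}

In particular, if $c$ is an axis of $e,f$, then so is $(e\vee f)\ominus c$.

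\subsection{The axioms in a projection lattice}

\begin{proposition}\label{nec}
Let $M$ be a real von Neumann algebra of order $n\ge4$.
Then $\P(M)$ has a spanning frame of order $n$ and satisfies {\rm(A1)--(A5)}.
If $M$ is complex, it also satisfies {\rm(A6)}.
\end{proposition}
\begin{proof}
Represent $M$ as a weakly closed $^*$-algebra on a real Hilbert space.

(A1) For complex algebras this is Topping's theorem \cite{To}.
We give a proof that includes the real case.
By the proof of Lemma \ref{ind}(1), it suffices to show that \eqref{i2} is symmetric in $a,b$.
We show that it is equivalent to the following condition: every nonzero right ideal contained in $(a\vee b)M$ meets $aM+bM$ nontrivially.

Assume this condition.
Let $y\in[b,a\vee b]$ and put $y_0:=(y\wedge a)\vee b$.
If $\xi\in aM$, $\eta\in bM$ and $\xi+\eta\in(y-y_0)M$, then $\xi\in(y\wedge a)M$.
Thus $\xi+\eta\in y_0M$, so $\xi+\eta=0$. Hence $y=y_0$.

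Conversely, assume \eqref{i2} and let $0\ne x\in(a\vee b)M$.
We may suppose $b^\perp x\ne0$.
By the spectral theorem, $w:=b^\perp xt$ is a nonzero projection for some $t\in M$.
For $m:=(w+b)\wedge a$ we have $m\vee b=w+b$, so $b^\perp xtm=wm=m-bm$ is nonzero.
Thus $xtm$ is a nonzero element of $aM+bM$.

(A2) Suppose that $cb^\perp c\ge tc$ for some $t>0$.
Then the range of any subprojection of $c$ and the range of $b$ have zero intersection and closed sum, so $c$ is independent of $b$.
If $a\not\le b$, this applies to the spectral projection $c=\chi_{(t,1]}(ab^\perp a)$, which is nonzero for small $t$.

(A3) If $c$ is an axis of $e,f$, then polar decomposition shows that $e$ and $f$ are both equivalent to $e+f-c$.
So any frame is the diagonal of a system of $^*$-matrix units $(u_{ij})$.
Given such a system, let $c_{ij}$ be the range projection of $u_{i1}-u_{j1}$.
It is an axis by the preceding paragraph, and $d_{ij}$ is the range projection of $u_{i1}+u_{j1}$.
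The required inequalities are now clear.
This also produces a spanning frame of order $n$.

(A4), (A5) Theorem \ref{bw}, applied to the self-adjoint part of $M$, gives $\delta(a,b)\le\|ab^\perp a\|$.
Vector states give the opposite inequality.
Thus $\delta(a,b)=\|b^\perp a\|^2$, and both axioms follow because $a-b=ab^\perp-a^\perp b$.

(A6) Let $\gamma$ be conjugation by the unitary $ia+a^\perp$.
\end{proof}

\section{Proof of the main theorem}
Throughout this section, $L\neq\{0\}$ is a complete orthomodular lattice that satisfies (A1) and (A2), and $e_1,\dots,e_n$ is a spanning frame with $n\ge4$.

\subsection{Reduction to a modular lattice}
Piron \cite{Pi1} embedded an atomistic lattice in the projective space formed by its atoms.
In place of atoms we use the freedom to \emph{shrink} an element, that is, to replace it by a smaller nonzero one.

\begin{proposition}\label{hull}
There are a complete complemented modular lattice $\widehat L$ and an order embedding $L\to\widehat L$ that preserves $0$, $1$, arbitrary meets and joins of independent pairs, such that every nonzero element of $\widehat L$ majorizes a nonzero element of $L$.
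\end{proposition}
\begin{proof}
The letters $X,Y,Z$ will denote nonempty downward closed subsets of $L$.
Let $\overline X$ be the set of all $a\in L$ such that every nonzero element of $[0,a]$ majorizes a nonzero element of $X$.
This is a closure operation, and $\overline X\cap\overline Y=\overline{X\cap Y}$.
The inclusion $X\subset\overline Y$ means that every nonzero element of $X$ can be shrunk to an element of $Y$.
Put
\[
X*Y:=\{d\mid d\le x\oplus y\text{ for some independent }x\in X,\ y\in Y\},\qquad X+Y:=\overline{X*Y}.
\]
These operations are commutative, and $X*Y\supset X\cup Y$.
We claim that
\begin{equation}\label{star}
\overline X*Y\subset\overline{X*Y},\qquad (X*Y)*Z\subset\overline{X*(Y*Z)}.
\end{equation}

For the first inclusion, let $0\ne d\le a\oplus y$ with $a\in\overline X$ and $y\in Y$.
We may assume $d\not\le y$, and by (A2) we may shrink $d$ so that it is independent of $y$.
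Then $d\oplus y=a_1\oplus y$ with $0\neq a_1\le a$.
Choose a nonzero $a_2\le a_1$ in $X$.
By Lemma \ref{ind}(5), $d\wedge(a_2\vee y)$ is a nonzero element of $X*Y$.

For the second, let $0\ne d\le z\oplus c$ with $c\le m:=x\oplus y$, where $x\in X$, $y\in Y$, $z\in Z$.
We may assume $d\not\le m$ and shrink $d$ so that it is independent of $m$, hence of $c$.
Then $d\oplus c=z_1\oplus c$ with $z_1\le z$ and $z_1\not\le m$.
Choose a nonzero $z_2\le z_1$ independent of $m$.
The element $d\wedge(z_2\vee c)$ is nonzero and lies below $m\oplus z_2=x\oplus(y\oplus z_2)$.
This proves \eqref{star}.

It follows that $\overline X+\overline Y=X+Y$ and $(X+Y)+Z\subset X+(Y+Z)$.
By commutativity the reverse inclusion also holds, so $+$ is associative.
Define
\[
\widehat L:=\{X\mid X+X=X\}.
\]
This family is closed under arbitrary intersections and under $+$.
Thus it is a complete lattice in which $X+Y$ is the join of $X$ and $Y$.
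By (A2) we have $\overline{[0,a]}=[0,a]$, so $[0,a]\in\widehat L$.
The map $a\mapsto[0,a]$ has the stated properties.

To prove modularity, let $X,Y,Z\in\widehat L$ with $X\subset Z$, and let $0\ne d\in(X+Y)\cap Z$.
After shrinking, $d\le y\oplus x$ with $x\in X$, $y\in Y$, and either $d\le x$ or $d$ is independent of $x$.
In the latter case $d\oplus x=y_1\oplus x$ with $y_1\le y$, and $y_1\in Z*Z=Z$.
In both cases $d\in X*(Y\cap Z)$.
Hence $(X+Y)\cap Z=X+(Y\cap Z)$.

Finally, let $X\in\widehat L$.
If $U$ is the union of a nonempty chain of elements of $\widehat L$ that meet $X$ in $\{0\}$, then $U*U=U$.
Hence $\overline U\in\widehat L$, and $X\cap\overline U=\{0\}$.
By Zorn's lemma there is a maximal $Y\in\widehat L$ with $X\cap Y=\{0\}$.
If $X+Y\ne L$, then there is $c\ne0$ with $[0,c]\cap(X+Y)=\{0\}$.
Modularity gives $X\cap(Y+[0,c])=\{0\}$, contrary to maximality.
So $Y$ is a complement of $X$.
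\end{proof}

The frame $e_1,\dots,e_n$ satisfies the hypothesis of Theorem \ref{vn} in $\widehat L$.
We may therefore identify $\widehat L$ with the lattice of principal right ideals of a regular ring $Q$.
The elements of $L$ become right ideals, which we call \emph{closed}.
Proposition \ref{hull} yields the following facts.
\begin{itemize}
\item[(Q1)] The meet in $L$ of any family of closed right ideals is their intersection. If $a,b$ are independent, then $a\oplus b$ is their direct sum.
\item[(Q2)] Every nonzero right ideal contains a nonzero closed one.
\end{itemize}
(For the first assertion, note that an element of the intersection generates a lower bound in $\widehat L$.)
In particular, for each $a\in L$ there is a unique idempotent $P_a\in Q$ with $P_aQ=a$ and $(1-P_a)Q=a^\perp$.

\subsection{Construction of the involution}
For $\xi,\eta\in Q$, write $\xi\perp\eta$ if $\xi\in a$ and $\eta\in a^\perp$ for some $a\in L$.
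This relation is symmetric.
The set $\xi^\perp:=\{\eta\mid\xi\perp\eta\}$ is a closed right ideal, namely the orthocomplement of the smallest closed right ideal containing $\xi$.

Let $a,b\in L$ be orthogonal.
We write $x\colon a\to b$ to mean $x\in P_bQP_a$.
These elements are the module homomorphisms from $a$ to $b$.
We call $y\colon b\to a$ an \emph{adjoint} of $x$ if
\[
(\xi-x\xi)\perp(\eta+y\eta)\qquad\text{for all }\xi\in a,\ \eta\in b.
\]
If $y'$ is another adjoint, then $(y-y')\eta\in a$ is orthogonal to $\xi-x\xi$ and to $x\xi$ for every $\xi\in a$, so it is zero.
Thus the adjoint is unique if it exists.
In that case we call $x$ \emph{adjointable} and write $y=x^\dagger$.

\begin{lemma}\label{adj}
Let $a,b,c\in L$ be mutually orthogonal.
\begin{enumerate}
\item If $g\oplus b=a\oplus b$, then there is an adjointable $x\colon a\to b$ with
\[
g=\{\xi-x\xi\mid\xi\in a\},\qquad (a\vee b)\ominus g=\{\eta+x^\dagger\eta\mid\eta\in b\}.
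\]
If $g$ is an axis, then $x$ and $x^\dagger$ are bijective.
\item If $x\colon a\to b$ is adjointable, then $-x^\dagger$ has the adjoint $-x$.
\item An adjointable $x\colon a\to b$ keeps its adjoint when $a,b$ are replaced by larger orthogonal elements. If $a_1\le a$ and $b_1\le b$, then $P_{b_1}xP_{a_1}\colon a_1\to b_1$ has the adjoint $P_{a_1}x^\dagger P_{b_1}$.
\item If $x\colon a\to b$, $y\colon a\to c$ and $z\colon c\to b$ are adjointable, then $x+zy$ has the adjoint $x^\dagger+y^\dagger z^\dagger$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Put $g':=(a\vee b)\ominus g$. Then $g'\oplus a=a\oplus b$ by Lemma \ref{ind}(4).
By (Q1), $g$ and $g'$ are graphs of homomorphisms as displayed, and they are orthogonal.
If $g$ is an axis, then so is $g'$, and both homomorphisms are bijective.

(2) This is immediate from the definition.

(3) Enlarging $a,b$ to $a',b'$ adds to the two vectors in the definition components in $a'\ominus a$ and $b'\ominus b$, respectively.
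These are orthogonal to each other and to $a\vee b$.
Next let $\xi\in a_1$ and $\eta\in b_1$.
The vector $(1-P_{a_1})x^\dagger\eta$ is orthogonal to $\xi-x\xi$, so $(\xi-x\xi)\perp(\eta+P_{a_1}x^\dagger\eta)$.
The vector $(1-P_{b_1})x\xi$ is orthogonal to $\eta+P_{a_1}x^\dagger\eta$, and therefore so is $\xi-P_{b_1}x\xi$.

(4) Let $\xi\in a$, $\eta\in b$, and put
\[
\zeta:=(\eta+x^\dagger\eta)+(z^\dagger\eta+y^\dagger z^\dagger\eta).
\]
The vector $\xi-x\xi-y\xi$ is orthogonal to each of the two brackets.
The vector $y\xi-zy\xi$ is orthogonal to $\eta+z^\dagger\eta$ and to $a$, hence to $\zeta$.
So their sum $\xi-(x+zy)\xi$ is orthogonal to $\zeta$.
It is also orthogonal to $z^\dagger\eta\in c$, and hence to $\zeta-z^\dagger\eta=\eta+(x^\dagger+y^\dagger z^\dagger)\eta$.
\end{proof}

For each $i\neq1$ choose an axis of $e_1,e_i$.
It determines mutually inverse adjointable maps $u_{i1}\colon e_1\to e_i$ and $u_{1i}\colon e_i\to e_1$.
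Put $u_{11}:=P_{e_1}$ and $u_{ij}:=u_{i1}u_{1j}$.
These are matrix units of $Q$ with $u_{ii}=P_{e_i}$.
By Lemma \ref{adj}, for $i\ne j$ the map $u_{ji}$ has a bijective adjoint $v_{ij}\colon e_j\to e_i$, and $v_{ij}v_{jk}=v_{ik}$ for distinct $i,j,k$.
From $v_{ij}v_{ji}v_{ik}=v_{ik}$ we get $v_{ij}v_{ji}=u_{ii}$.
So $(v_{ij})$, with $v_{ii}:=u_{ii}$, is a second system of matrix units.
By Lemma \ref{adj}(2) and (4), $v_{ik}=(-v_{ij})(-v_{jk})$ has the adjoint $u_{ki}$.
Hence $-u_{ki}$ is adjointable as well.

Let $Q_0:=u_{11}Qu_{11}$, which is a regular ring.
For $i\ne j$, let $R$ be the set of all $r\in Q_0$ such that $u_{j1}ru_{1i}\colon e_i\to e_j$ is adjointable.
For $r\in R$ define $r^\sharp\in Q_0$ by
\[
(u_{j1}ru_{1i})^\dagger=v_{i1}r^\sharp v_{1j}.
\]
Composing with a matrix unit changes one index at a time, so Lemma \ref{adj}(4) shows that neither $R$ nor $r^\sharp$ depends on $(i,j)$.
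The same rule shows that $r+st\in R$ and $(r+st)^\sharp=r^\sharp+t^\sharp s^\sharp$ for $r,s,t\in R$.
Since $\pm u_{11}\in R$ and $u_{11}^\sharp=u_{11}$, the set $R$ is a subring of $Q_0$ and $\sharp$ is a unital antihomomorphism.
Define
\[
A:=\Big\{\sum_{i,j}u_{j1}r_{ji}u_{1i}\ \Big|\ r_{ji}\in R\Big\},\qquad
\Big(\sum_{i,j}u_{j1}r_{ji}u_{1i}\Big)^*:=\sum_{i,j}v_{i1}r_{ji}^\sharp v_{1j}.
\]
Then $A$ is a subring of $Q$, and $*\colon A\to Q$ is a unital antihomomorphism that fixes each $u_{ii}$.
The ring $A$ is generated by the adjointable maps $x\colon e_i\to e_j$, $i\ne j$.
For these we have $x^*=x^\dagger$, so $x^*\in A$ and $x^{**}=x$ by Lemma \ref{adj}(2).
Therefore $A$ is a $^*$-ring.

So far we have only seen elements of $L$ that are graphs with respect to the frame.
The covering law gives access to all the others.

\begin{claim}\label{perp}
Every nonzero right ideal of $Q$ contains a nonzero element of $A$.
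For $y\in A$ and $\eta\in Q$, we have $y\perp\eta$ if and only if $y^*\eta=0$.
\end{claim}
\begin{proof}
Call $\xi\in A$ \emph{special} if $\xi^\perp$ is the right annihilator of $\xi^*$ in $Q$.
By (Q2) and (A2), a nonzero right ideal contains a nonzero closed $g$ that is independent of $e_i^\perp$ for some $i$.
Then $g\oplus e_i^\perp=a\oplus e_i^\perp$ with $a\le e_i$.
So $g=(P_a-x)Q$ for an adjointable $x\colon a\to e_i^\perp$.
By Lemma \ref{adj}(3), for $j\ne i$ the map $u_{jj}x\colon e_i\to e_j$ has the adjoint $x^\dagger u_{jj}$.
Hence $x\in A$ and $x^*=x^\dagger$.
Likewise $u_{ji}P_a$ has the adjoint $P_av_{ij}$.
Hence $P_a=u_{ij}(u_{ji}P_a)\in A$ and $P_a^*=P_av_{ij}v_{ji}=P_a$.
The right annihilator of $(P_a-x)^*=P_a-x^\dagger$ is
\[
(e_i\ominus a)+\{\eta+x^\dagger\eta\mid\eta\in e_i^\perp\}=g^\perp .
\]
Thus every nonzero right ideal contains a nonzero special element.

Consequently, two principal right ideals $J,J'$ that contain the same special elements are equal.
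Indeed, a complement of $J\cap J'$ in either of them contains no nonzero special element.
For $y\in A$ and special $\xi$, the conditions $\xi\perp y$, $\xi^*y=0$ and $y^*\xi=0$ are equivalent.
So $y^\perp$ is the right annihilator of $y^*$.
\end{proof}

\begin{claim}\label{dense}
Let $r_1,\dots,r_m\in Q_0$.
Every nonzero right ideal $J$ of $Q_0$ contains a nonzero $p\in R$ such that $r_1p,\dots,r_mp\in R$.
\end{claim}
\begin{proof}
Let $m=1$ and $0\ne t\in J$.
The right ideal $(t+u_{21}r_1t)Q$ contains a nonzero $\xi\in A$.
After multiplying on the right by a matrix unit, we may assume $\xi=\xi u_{11}$.
Then $\xi=p+u_{21}r_1p$ with $0\ne p\in J$, and $p,r_1p\in R$.

Suppose that $p$ works for $r_1,\dots,r_{m-1}$.
By regularity there is a nonzero right ideal $J'$ of $Q_0$ on which left multiplication by $p$ is injective.
Choose a nonzero $p'\in J'\cap R$ with $(r_mp)p'\in R$.
Then $pp'$ works for $r_1,\dots,r_m$.
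\end{proof}

\begin{claim}\label{proj}
For every $a\in L$, we have $P_a\in A$ and $P_a^*=P_a$.
\end{claim}
\begin{proof}
Put $P:=P_a$. Suppose that $y$ and $Py$ both belong to $A$.
Since $Py\perp(1-P)$ and $(y-Py)\perp P$, Claim \ref{perp} gives
\begin{equation}\label{py}
(Py)^*=(Py)^*P=y^*P.
\end{equation}
Fix $k,l$ and put
\[
x:=u_{2k}Pu_{l1}\colon e_1\to e_2,\qquad x':=u_{l1}^*Pu_{2k}^*\colon e_2\to e_1,\qquad \eta:=u_{22}+x'.
\]
If $p\in R$ and $Pu_{l1}p\in A$, then \eqref{py} gives $(xp)^*=p^*x'$.
Hence $(p-xp)^*\eta=0$, that is, $(p-xp)\perp\eta$.
By Claim \ref{dense}, the right ideal
\[
J:=\{t\in Q_0\mid (t-xt)\perp\eta\}
\]
therefore meets every nonzero right ideal of $Q_0$ nontrivially.
But $J$ is the right annihilator of the finitely many matrix entries of $(1-P_{\eta^\perp})(u_{11}-x)$, so it is a direct summand.
Thus $J=Q_0$ and $(u_{11}-x)\perp(u_{22}+x')$.
This says that $x$ is adjointable.
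As $k,l$ were arbitrary, $P\in A$. Now take $y=1$ in \eqref{py}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{baer}]
By Claim \ref{perp} and (Q1), the right annihilator in $Q$ of any subset of $A$ is a closed right ideal $a$.
By Claim \ref{proj}, its right annihilator in $A$ is $P_aA$, and $P_a$ is a projection.
So $A$ is a Baer $^*$-ring.
If $p\in\P(A)$, then $pA$ is the right annihilator of $1-p$, so $p=P_a$ for some $a$.
Hence $a\mapsto P_a$ is an order isomorphism of $L$ onto $\P(A)$, and $P_{a^\perp}=1-P_a$.
\end{proof}

We record one more property of this ring.

\begin{lemma}\label{graph}
The elements $g\in L$ with $g\oplus e_i^\perp=1$ are exactly the right ideals $(u_{ii}-x)Q$ with $x\in(1-u_{ii})Au_{ii}$.
\end{lemma}
\begin{proof}
One direction is contained in the proof of Claim \ref{perp}.
Conversely, $f:=u_{ii}-x$ is an idempotent of $A$ with right annihilator $e_i^\perp$.
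The right ideal $g:=fQ$ is closed, being the right annihilator of $1-f$.
For closed $m\le g$, the sum $m+e_i^\perp$ is the right annihilator of $(1-P_m)f\in A$.
So it is closed and equals $m\vee e_i^\perp$.
It follows that $m\mapsto m\vee e_i^\perp$ has the inverse $y\mapsto y\cap g$.
\end{proof}

\subsection{Consequences of the bisection axiom}
From now on we also assume (A3).
We take the axes of $e_1,\dots,e_n$ used above to be those provided by (A3).

\begin{lemma}\label{units}
Let $f_1,\dots,f_m$ be a frame with axes $c_{ij}$ as in {\rm(A3)}.
Write $c_{ij}=\{\xi-w_{ji}\xi\mid\xi\in f_i\}$ and $w_{ii}:=P_{f_i}$.
Then $(w_{ij})$ is a system of matrix units in $A$, and $w_{ji}^*=w_{ij}$.
\end{lemma}
\begin{proof}
Since $c_{ij}=c_{ji}$, the maps $w_{ij}$ and $w_{ji}$ are mutually inverse.
Put $h_{ij}:=w_{ji}^\dagger$, so that $d_{ij}=\{\eta+h_{ij}\eta\mid\eta\in f_j\}$.
Let $i,j,k$ be distinct.
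The element $c_{ij}$ is independent of $f_j\vee f_k$, so the two joins in (A3) are sums of right ideals.
Comparing components in $f_i,f_j,f_k$, we obtain
\[
w_{ki}=w_{kj}w_{ji},\qquad h_{ik}=w_{ij}h_{jk}.
\]
The first equation and Lemma \ref{adj}(4) give $h_{ik}=h_{ij}h_{jk}$.
As $h_{jk}$ is bijective, $h_{ij}=w_{ij}$.
Thus for $\xi\in f_i$ we have $\xi+w_{ji}\xi\in d_{ij}$ and $\xi-w_{ji}\xi\in d_{ij}^\perp$.
It follows that $w_{ji}=2P_{f_j}P_{d_{ij}}P_{f_i}$, which proves the lemma.
\end{proof}

In particular, $u_{ji}^*=u_{ij}$.
Hence $R=u_{11}Au_{11}$ is a $^*$-ring, and $A=\M_n(R)$ with the $^*$-transpose as its involution.
We identify $L$ with $\P(A)$ and write $1$ for the unit of $R$ as well.
Let $\ep_1,\dots,\ep_n$ be the standard basis of the right module $R^n$ of columns.
A column $\xi$ is a \emph{unit vector} if $\xi^*\xi=1$.
Whenever $\xi^*\xi$ is invertible, we put
\[
[\xi]:=\xi(\xi^*\xi)^{-1}\xi^*\in L.
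\]

\begin{lemma}\label{pyth}
For every $x\in R$ there is an invertible $z\in R$ with $1+x^*x=z^*z$.
\end{lemma}
\begin{proof}
By Lemma \ref{graph}, the column $\zeta:=\ep_1+\ep_2x$ generates a closed right ideal $g$ with $g\oplus e_2=e_1\oplus e_2$.
For $k=3,4$, the element $m:=c_{1k}\oplus e_2$ satisfies
\[
m\oplus g=m\oplus e_k=e_1\vee e_2\vee e_k
\]
by Lemma \ref{ind}(3).
Hence $m\wedge(g\vee e_k)$ is an axis of $g,e_k$, and $g,e_3,e_4$ is a frame.
By Lemma \ref{units}, $g$ is equivalent in $A$ to $e_3$, and thus to $e_1$.
So $g=\xi\xi^*$ for a unit vector $\xi$.
We have $\xi=\zeta\xi_1$, where $\xi_1$ is the first coordinate of $\xi$, and $\zeta=\xi z$ with $z:=\xi^*\zeta$.
Therefore $\xi_1z=z\xi_1=1$ and $1+x^*x=\zeta^*\zeta=z^*z$.
\end{proof}

Let $R_+$ be the set of finite sums of elements $x^*x$, and write $h\le k$ if $k-h\in R_+$.
Let $R_{++}:=\{z^*z\mid z\in R\text{ invertible}\}$.
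Lemma \ref{pyth} and the identity $z^*z+y^*y=z^*(1+x^*x)z$, $x=yz^{-1}$, give
\begin{equation}\label{cone}
R_{++}+R_+\subset R_{++}.
\end{equation}
In particular, $R$ is an algebra over $\mathbb Q$ and the positive rationals lie in $R_{++}$.
It also follows that every column with an invertible coordinate has the form $vx$, with $v$ a unit vector and $x$ invertible.
Inversion reverses the order on $R_{++}$, because
\[
h^{-1}-k^{-1}=k^{-1}\big((k-h)+(k-h)h^{-1}(k-h)\big)k^{-1}.
\]

As in the theory of ordered $^*$-rings \cite{Ha}, we consider
\[
B:=\{x\in R\mid x^*x\le m\text{ for some positive integer }m\}.
\]
This is a $^*$-subalgebra of $R$ over $\mathbb Q$.
Indeed, it is clearly closed under products, and for sums and adjoints one uses $(x+y)^*(x+y)\le2x^*x+2y^*y$ and
\[
m(m-xx^*)=(m-xx^*)^2+x(m-x^*x)x^*.
\]
Every element $h$ of its self-adjoint part $B_{sa}$ lies between two integers, since $\pm2h\le1+h^2$.
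Conversely, an element of $R_+$ that is majorized by an integer lies in $B$.

\begin{lemma}\label{unitary}
Every unit vector of $R^2$ with invertible first coordinate is the first column of a unitary in $\M_2(R)$.
The ring $\M_n(B)$ is the rational linear span of the unitaries of $A$. In particular, it contains $L$.
\end{lemma}
\begin{proof}
Write the vector as $(\ep_1+\ep_2x)d$ with $d$ invertible.
The matrix $m:=\left(\begin{smallmatrix}1&-x^*\\x&1\end{smallmatrix}\right)$ satisfies $m^*m=mm^*=\operatorname{diag}(1+x^*x,1+xx^*)$, so it is invertible.
If $1+xx^*=z^*z$ with $z$ invertible, then $m\operatorname{diag}(d,z^{-1})$ is the required unitary.

The span of the unitaries is a subring of $\M_n(B)$.
It contains all projections and all permutation matrices.
If $y^*y\le1/2$, then $1-y^*y=d^*d$ with $d$ invertible, so $y$ is an entry of a unitary.
Hence the span is all of $\M_n(B)$.
\end{proof}

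\subsection{Linearity of states}
We cannot quote Gleason's theorem, because $R$ need not contain $\mathbb R$ at this stage.
The next proposition is the substitute.
The first step of its proof adapts Piron's argument for pure states \cite{Pi2} (see also \cite{CKM}), and the second uses dilations, as in \cite{Ch}.

\begin{proposition}\label{gleason}
Let $\mu$ be a state of $L$ with $\mu(e_1)=1$.
There is an additive map $\phi\colon B_{sa}\to\mathbb R$, nonnegative on $B\cap R_+$, such that $\mu(q)=\phi(q_{11})$ for every $q=(q_{ij})\in L$.
\end{proposition}

In the proof, the letters $s,t$ denote positive rational numbers.
For a column $\eta$ with first coordinate zero, put
\[
F(\eta):=\mu([\ep_1+\eta]).
\]
Let $\V$ be the set of unit vectors with first coordinate zero and with some invertible coordinate.

\begin{claim}\label{mono}
Let $v,w\in\V$ and $x,c\in R$, where $c^*c\le t<1$.
Then $F(vx)\le F(wcx)$.
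\end{claim}
\begin{proof}
Let $T\le e_1^\perp$ be a projection.
Then $e_1^\perp-T$ has measure zero, it is orthogonal to $[\ep_1+T\eta]$, and $[\ep_1+\eta]\le[\ep_1+T\eta]+(e_1^\perp-T)$.
Hence
\begin{equation}\label{piron}
F(\eta)\le F(T\eta).
\end{equation}
Let $\xi,\zeta$ be orthogonal unit vectors with first coordinate zero.
Apply \eqref{piron} successively with $T=[(N-k)\xi+k\zeta]$ for $k=1,\dots,N$.
This is a computation in the rational Euclidean plane, in which consecutive lines make an angle at most $2/N$.
It gives
\begin{equation}\label{zeno}
F(\xi y)\le F(t_N\zeta y)\qquad(y\in R),
\end{equation}
where the rationals $t_N$ depend only on $N$ and tend to $1$.

Any $v\in\V$ is joined to each of $\ep_2,\dots,\ep_n$ by a finite chain in $\V$ whose consecutive terms are orthogonal.
To see this, let the coordinate $v_j$ be invertible, and choose $k,l\ge2$ so that $j,k,l$ are distinct.
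The normalization of $\ep_k-\ep_j(v_j^*)^{-1}v_k^*$ is orthogonal to both $v$ and $\ep_l$.

Fix chains from $v$ to $\ep_4$ and from $\ep_2$ to $w$, with $m$ steps in total.
Choose $N$ so that $s:=t_N^{m+1}$ satisfies $s^2>t$.
By \eqref{cone} there is a unit vector $u=s^{-1}\ep_2c+\ep_3d$.
Use \eqref{zeno} to pass from $v$ to $\ep_4$ and then to $u$.
Next use \eqref{piron} with $T=e_2$, and finally use \eqref{zeno} to pass from $\ep_2$ to $w$.
This turns $vx$ into $t_N^{m+1}s^{-1}wcx=wcx$.
\end{proof}

Let $\E$ be the set of $h\in R_{++}$ such that $h\le t$ for some $t<1$.
For $h\in\E$, let $D(h)$ be the set of projections $[\ep_1+vx]$ with $v\in\V$ and $x$ invertible whose $(1,1)$ entry $(1+x^*x)^{-1}$ is $h$.
This set is nonempty, because $h^{-1}-1\in R_{++}$ by \eqref{cone}.

\begin{claim}\label{phi}
There is an additive map $\phi\colon B_{sa}\to\mathbb R$, nonnegative on $B\cap R_+$, such that $\phi(1)=1$ and $\mu(q)=\phi(h)$ for all $h\in\E$, $q\in D(h)$.
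\end{claim}
\begin{proof}
Let $h,k\in\E$ and $h\le tk$ with $t<1$.
Let $[\ep_1+vx]\in D(h)$ and $[\ep_1+wy]\in D(k)$.
Then
\[
y^*y=k^{-1}-1\le t(h^{-1}-1)=tx^*x.
\]
By Claim \ref{mono} with $c=yx^{-1}$, every value of $\mu$ on $D(h)$ is at most every value of $\mu$ on $D(k)$.
Consequently, for $h\in\E$ the limit
\[
\phi(h):=\lim_{t\uparrow1}\mu(q_t),\qquad q_t\in D(th),
\]
exists and does not depend on the choice of the $q_t$.

Suppose that $h,k,h+k\in\E$.
Write $h=aa^*$, $k=bb^*$, $h+k=cc^*$ and $(h+k)^{-1}=1+x^*x$ with $a,b,c,x$ invertible.
Then $\xi:=(\ep_1+\ep_2x)c$ is a unit vector, and $[\xi]\in D(h+k)$.
By Lemma \ref{unitary}, after taking adjoints, there is a unitary $U\in\M_2(R)$ with first row $(c^{-1}a,c^{-1}b)$.
The columns of the matrix $(\xi\ \ \ep_3)U$ are the orthogonal unit vectors
\[
\xi'=(\ep_1+\ep_2x)a+\ep_3U_{21},\qquad \xi''=(\ep_1+\ep_2x)b+\ep_3U_{22}.
\]
They satisfy $[\xi']\in D(h)$, $[\xi'']\in D(k)$ and $[\xi']+[\xi'']=[\xi]+e_3$.
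So $\mu([\xi'])+\mu([\xi''])=\mu([\xi])$.
Applying this to $th,tk$ and letting $t\uparrow1$, we get $\phi(h+k)=\phi(h)+\phi(k)$.

It follows that $\phi(th)=t\phi(h)$ whenever $h,th\in\E$.
For $q\in D(h)$ and $t>1$ close to $1$, we have $\phi(h)\le\mu(q)\le\phi(th)=t\phi(h)$.
Thus $\mu(q)=\phi(h)$.
By scaling, $\phi$ extends additively to $B\cap R_{++}$, and by taking differences it extends to $B_{sa}$.
The projections $[\ep_1\pm\ep_2]\in D(1/2)$ have sum $e_1+e_2$, so $\phi(1)=1$.
If $h\in B\cap R_+$, then $h+t\in R_{++}$ for every $t$, and so $\phi(h)\ge0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{gleason}]
Put $\omega(q):=\phi(q_{11})$.
This function on $L$ is nonnegative and finitely additive, with $\omega(e_1)=\omega(1)=1$.
We prove $\mu=\omega$ in four steps.

First, let $v\in\V$ and let $x\in R$ be arbitrary.
For $t>1$ choose $s$ with $1+s^2\le t^2$.
By Claim \ref{mono}, \eqref{piron} and Claim \ref{phi},
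\[
F(vx)\ge F(t\ep_2x)\ge F(t\ep_2x+s\ep_3)=\phi\big((1+s^2+t^2x^*x)^{-1}\big)\ge t^{-2}\phi\big((1+x^*x)^{-1}\big).
\]
Therefore
\begin{equation}\label{lower}
\mu([\ep_1+vx])\ge\omega([\ep_1+vx]).
\end{equation}

Second, let $p\le e_1$, and regard $p$ also as a projection of $R$.
Then $[\ep_1+s\ep_2(1-p)]$ is the orthogonal sum of $p$ and a subprojection of $[\ep_1+s\ep_2]$.
The latter has measure $(1+s^2)^{-1}$.
Letting $s\to\infty$ in \eqref{lower}, we get $\mu(p)\ge\omega(p)$.
The same holds for $e_1-p$, so $\mu(p)=\omega(p)$.

Third, let $q$ be an axis of $p\le e_1$ and $b\le[v]$, where $v\in\V$.
The projection $\tilde q:=q+(e_1-p)$ satisfies $\tilde q\oplus e_1^\perp=1$ and $\tilde q\le e_1+[v]$.
By Lemma \ref{graph}, $\tilde q=[\ep_1+vx]$ for some $x\in R$.
The first two steps give $\mu(q)\ge\omega(q)$.
The same applies to the axis $p+b-q$, and $\mu(p+b)=\omega(p+b)$.
Hence $\mu(q)=\omega(q)$.

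Fourth, we show that any nonzero $q\in L$ can be shrunk so that $\mu(q)=\omega(q)$.
This is clear if $q\wedge e_1\neq0$ or $q\wedge e_1^\perp\neq0$.
Otherwise we use (A2) twice to make $q$ independent of both $e_1$ and $e_1^\perp$.
Write $q\oplus e_1=b\oplus e_1$ with $b\le e_1^\perp$.
By (A2) and Lemma \ref{ind}(5), we may shrink $b$ and $q$ together so that $b$ is independent of $e_j^\perp$ for some $j\ge2$.
Write $b\oplus e_j^\perp=p'\oplus e_j^\perp$ with $p'\le e_j$.
Lemma \ref{graph} shows that $b+(e_j-p')=[v]$ for some $v\in\V$.
Finally, write $q\oplus e_1^\perp=p\oplus e_1^\perp$ with $p\le e_1$.
Then $q\le(b+e_1)\wedge(p+e_1^\perp)=p+b$.
From $(q\vee b)+(e_1^\perp-b)=q\vee e_1^\perp=p+e_1^\perp$ we get $q\vee b=p+b$, and similarly $q\vee p=p+b$.
So $q$ is an axis of $p,b$, and the third step applies.

By Zorn's lemma, every $q\in L$ is now the join of an orthogonal family $(q_i)$ with $\mu(q_i)=\omega(q_i)$.
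Hence $\mu(q)=\sum\omega(q_i)\le\omega(q)$.
Applying this also to $q^\perp$, we obtain equality.
\end{proof}

\subsection{Proof of the main theorem}
In view of Proposition \ref{nec}, it remains to prove that the axioms are sufficient.
Put $M:=\M_n(B)$.
It contains all projections of $A$, so it is a Baer $^*$-ring with $\P(M)=L$.
We regard $B$ as the subring of scalar matrices.
For $x\in B$ put $q(x):=[\ep_1+\ep_2x]$.
Its only nonzero block is
\begin{equation}\label{qx}
\begin{pmatrix}(1+x^*x)^{-1}&(1+x^*x)^{-1}x^*\\ x(1+x^*x)^{-1}&x(1+x^*x)^{-1}x^*\end{pmatrix}.
\end{equation}
By Lemma \ref{unitary}, $q(x)$ is unitarily equivalent to $e_1$.

\begin{claim}\label{rep}
Assume {\rm(A4)}.
There is an injective unital $^*$-ring homomorphism $\pi$ from $M$ to the bounded operators on a real Hilbert space $H$ that takes orthogonal joins of projections to strong sums.
Moreover,
\begin{equation}\label{delta}
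\delta(a,b)\ge\|\pi(b^\perp a)\|^2\qquad(a,b\in L),
\end{equation}
with equality if $a$ is unitarily equivalent to $e_1$.
\end{claim}
\begin{proof}
Let $\mu$ be a state with $\mu(e_1)=1$, and take $\phi$ from Proposition \ref{gleason}.
The formula
\[
\langle x,y\rangle:=\tfrac12\phi\big((y^*x+x^*y)_{11}\big)
\]
defines a symmetric, positive semidefinite, $\mathbb Q$-bilinear form on $M$.
Its Hausdorff completion is a real Hilbert space.
Left multiplication by a unitary is isometric.
By Lemma \ref{unitary}, we obtain a $^*$-representation $\pi_\mu$ of $M$ by bounded operators.
Let $\Omega_\mu$ be the class of $1$.
Then $\mu(q)=\langle\pi_\mu(q)\Omega_\mu,\Omega_\mu\rangle$ for $q\in L$, and the vectors $\pi_\mu(u)\Omega_\mu$ with $u$ unitary are total.
Let $\pi$ be the direct sum of all these representations.

Let $q$ be the join of an orthogonal family $(q_i)$.
Each $\mu(u^*\cdot u)$ is a state of $L$, so the projection $\pi(q)-\sum\pi(q_i)$ annihilates every $\pi(u)\Omega_\mu$.
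Hence it is zero.
It follows that every unit vector of $H$ defines a state of $L$, which proves \eqref{delta}.
If $a=ue_1u^*$, then every state with value $1$ at $a$ is given by a vector $\pi(u)\Omega_\mu\in\pi(a)H$.
So equality holds in this case.

If $x\in B$ and $\pi(x)=0$, then $\pi(q(x))=\pi(e_1)$ by \eqref{qx}.
Thus $\delta(e_1,q(x))=0$.
By (A4), $e_1\le q(x)$, which forces $x=0$.
So $\pi$ is injective on $B$, and hence on $M$.
\end{proof}

We identify $M$ with $\pi(M)$.
The norm closure $\overline B$ of $B$ is a real C$^*$-algebra.
We will use the fact that
\begin{equation}\label{ball}
\{x(1+x^*x)^{-1}\mid x\in\overline B\}=\{z\in\overline B\mid\|z\|\le1/2\}.
\end{equation}
(Given $z$, take $x=2z\big(1+(1-4z^*z)^{1/2}\big)^{-1}$.)

\begin{proof}[Proof of Theorem \ref{main}(1)]
Assume (A1)--(A5).
Let $x_m\in B$ converge to $x\in\overline B$.
By \eqref{qx} the projections $q(x_m)$ converge in norm.
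The equality case of \eqref{delta} gives $\delta(q(x_k),q(x_m))\to0$.
Let $q\in L$ be given by (A5).
By \eqref{delta},
\[
q-q(x_m)=q\,q(x_m)^\perp-q^\perp q(x_m)\to0
\]
in norm.
Hence $x(1+x^*x)^{-1}=q_{21}\in B$, and \eqref{ball} shows that $B=\overline B$.

Let $J:=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$, and let $C$ be the commutant of $J$ in the corner $\M_2(B)$ of $M$.
With $J$ as multiplication by $i$, the algebra $C=B+JB$ is the complexification of $B$.
It is a C$^*$-algebra on the complex Hilbert space $(e_1+e_2)H$.
The projection that generates the right annihilator in $\M_2(B)$ of a subset of $C$ is invariant under conjugation by $J$, so it lies in $C$.
The same is true of the join of a family of projections of $C$.
Thus $C$ is an AW$^*$-algebra, and its vector states are completely additive by Claim \ref{rep}.
By Theorem \ref{ped}, $C$ is a von Neumann algebra.
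Therefore $M=\M_n(B)$ is a real von Neumann algebra of order $n$, and $\P(M)=L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
Assume (A6) as well, and let $\gamma$ be the automorphism associated with $a=e_1+e_2$.
For $i\ne k$ and $x\in R$, put $G_{ik}(x):=[\ep_i-\ep_kx]$.
By Lemma \ref{graph}, these are exactly the elements $g$ with $g\oplus e_k=e_i\oplus e_k$.
Since $\gamma$ fixes every $e_i$, there are maps $\gamma_{ik}\colon R\to R$ with $\gamma(G_{ik}(x))=G_{ik}(\gamma_{ik}(x))$.
The maps $\gamma_{12},\gamma_{21},\gamma_{34},\gamma_{43}$ are the identity.

For distinct $i,l,k$, the elements $G_{il}(x)$ and $G_{lk}(y)$ are independent.
By (Q1), the inequality $G_{ik}(z)\le G_{il}(x)\vee G_{lk}(y)$ holds if and only if $z=yx$.
Hence, for $\{i,i'\}=\{1,2\}$ and $\{k,k'\}=\{3,4\}$,
\[
\gamma_{ik}(yx)=y\,\gamma_{ik'}(x)=\gamma_{i'k}(y)\,x\qquad(x,y\in R).
\]
It follows that the four elements $\gamma_{ik}(1)$ have a common value $j$, and that $\gamma_{13}(x)=xj=jx$ for all $x$.
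Thus $j$ is central, and $j^4=1$ because $\gamma^4=\mathrm{id}$.

The projection $G_{13}(1+j^2)$ is fixed by $\gamma^2$, so it commutes with $e_1+e_2$.
Its $(3,1)$ entry therefore vanishes, which means $j^2=-1$.
Now $(1+j^*j)(1-j^*j)=0$, and $1+j^*j$ is invertible.
So $j^*j=1$, $j\in B$ and $j^*=-j$.
The map $x\mapsto\frac12(1-ij)x$ is then a real $^*$-isomorphism of $M$ onto a direct summand of its complexification.
This summand is a complex von Neumann algebra of order $n$ with projection lattice $L$.
\end{proof}

\section{Remarks}\label{remarks}
If $M$ is properly infinite, then the unit of $\P(M)$ is the join of an infinite sequence as in the next proposition.
So for the types I$_\infty$, II$_\infty$ and III no metric completeness has to be assumed.
This is analogous to the theorem of Amemiya and Araki \cite{AA}.
The proof uses devices that go back to Wilbur \cite{Wi} and Sol\`er \cite{So}.

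\begin{proposition}
Axiom {\rm(A5)} can be omitted from Theorem \ref{main} if $1$ is the join of an infinite sequence $f_0,f_1,\dots$ of mutually orthogonal elements, any two of which have an axis.
\end{proposition}
\begin{proof}
We used (A5) only to prove $B=\overline B$, so Claim \ref{rep} is available.
Let $w_k\in M$ be partial isometries whose initial and final projections are all mutually orthogonal.
The strong sums
\[
e:=\sum w_k^*w_k,\qquad f:=\sum w_kw_k^*,\qquad q:=\sum\tfrac12(w_k^*w_k+w_k+w_k^*+w_kw_k^*)
\]
lie in $L$. Hence $\sum w_k=2fqe\in M$.

By Lemma \ref{units}, the $f_k$ are mutually equivalent in $M$.
Write $f_S:=\sum_{k\in S}f_k$. Then $f_S\sim f_T$ for disjoint infinite sets $S,T$.
Suppose that $S$ and its complement $T$ are infinite, and split $S$ into infinite sets $S_1,S_2$.
Then $f_{S_1}\sim f_T\sim f_S$ and $f_{S_2}\sim f_T$, so $f_S\sim1$.
Thus $M$ contains isometries $s_0,s_1,\dots$ with orthogonal ranges.
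For any other such sequence $(t_k)$ in $M$, we have
\[
\sum s_kt_k^*=s_1^*\Big(\sum s_1s_kt_k^*s_0^*\Big)s_0\in M.
\]

Put $\alpha:=4/5$, $\beta:=3/5$, $r_0:=s_0$, and define
\[
t_k:=\alpha r_k+\beta s_{k+1},\qquad r_{k+1}:=\beta r_k-\alpha s_{k+1}.
\]
The $t_k$ are isometries with orthogonal ranges, and $t_k^*s_0=\alpha\beta^k$.
Hence $y:=\sum\alpha\beta^ks_k=(\sum s_kt_k^*)s_0$ belongs to $M$.
For every sequence $(q_k)$ in $L$, we obtain
\[
\sum\alpha^2\beta^{2k}q_k=y^*\Big(\sum s_kq_ks_k^*\Big)y\in M.
\]
Take $q_k=q(x_k)$ and look at the $(2,1)$ entry.
By \eqref{ball}, $B$ contains every series $\sum\alpha^2\beta^{2k}z_k$ whose terms $z_k$ come from a certain dense subset of the ball of radius $1/2$ in $\overline B$.
By successive approximation, every element of $\overline B$ of norm at most $\alpha^2/2$ is such a series.
Thus $B=\overline B$.
\end{proof}

We close with three examples concerning the hypotheses of Theorem \ref{main}(1).

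Axiom (A5) cannot be omitted in general.
Let $K$ be the field of real algebraic numbers.
The lattice of subspaces of $K^4$, with the standard inner product, has a spanning frame of order $4$ and satisfies (A1)--(A4).
It is countable, so it is not the projection lattice of an algebra of order $4$.

Axiom (A2) cannot be omitted either.
Take two copies of the projection lattice of a type II$_1$ factor, and identify their zeros and their units.
The result is a complete orthomodular lattice with spanning frames of all orders.
Nontrivial elements $a,b$ from different copies satisfy $a\wedge b=0$, $a\vee b=1$ and $\delta(a,b)=1$.
Since there are no atoms, they form a modular pair in neither order.
Hence (A1) and (A3)--(A5) are inherited from the two copies, while (A2) fails.
We do not know whether (A1) follows from the other axioms.

Finally, the bound $n\ge4$ is sharp.
The projection lattice of the Jordan algebra of Hermitian $3\times3$ octonionic matrices is modular.
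Each of its nonzero frames is conjugate to the diagonal one, so it satisfies (A3).
It satisfies (A4) and (A5) by Theorem \ref{bw} and compactness.
But it is a non-Desarguesian projective plane, so it is not the projection lattice of a real von Neumann algebra.

\begin{thebibliography}{CKM}
\bibitem[AA]{AA} I. Amemiya and H. Araki, A remark on Piron's paper, \emph{Publ. Res. Inst. Math. Sci. Ser. A} \textbf{2} (1966/67), 423--427.
\bibitem[AK]{AK} Sh. Ayupov and K. Kudaybergenov, Ring isomorphisms of Murray--von Neumann algebras, \emph{J. Funct. Anal.} \textbf{280} (2021), 108891.
\bibitem[Be]{Be} S. K. Berberian, \emph{Baer $^*$-rings}, Springer, 1972.
\bibitem[BN]{BN} G. Birkhoff and J. von Neumann, The logic of quantum mechanics, \emph{Ann. of Math.} \textbf{37} (1936), 823--843.
\bibitem[BW1]{BW1} L. J. Bunce and J. D. M. Wright, Quantum logic, state space geometry and operator algebras, \emph{Comm. Math. Phys.} \textbf{96} (1984), 345--348.
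\bibitem[BW2]{BW2} L. J. Bunce and J. D. M. Wright, Quantum measures and states on Jordan algebras, \emph{Comm. Math. Phys.} \textbf{98} (1985), 187--202.
\bibitem[Ch]{Ch} E. Christensen, Measures on projections and physical states, \emph{Comm. Math. Phys.} \textbf{86} (1982), 529--538.
\bibitem[CKM]{CKM} R. Cooke, M. Keane and W. Moran, An elementary proof of Gleason's theorem, \emph{Math. Proc. Cambridge Philos. Soc.} \textbf{98} (1985), 117--128.
\bibitem[Dy]{Dy} H. A. Dye, On the geometry of projections in certain operator algebras, \emph{Ann. of Math.} \textbf{61} (1955), 73--89.
\bibitem[Ha]{Ha} D. Handelman, Rings with involution as partially ordered abelian groups, \emph{Rocky Mountain J. Math.} \textbf{11} (1981), 337--381.
\bibitem[Ho]{Ho} S. S. Holland, Jr., Orthomodularity in infinite dimensions; a theorem of M. Sol\`er, \emph{Bull. Amer. Math. Soc.} \textbf{32} (1995), 205--234.
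\bibitem[Li]{Li} B. Li, \emph{Real operator algebras}, World Scientific, 2003.
\bibitem[MM]{MM} F. Maeda and S. Maeda, \emph{Theory of symmetric lattices}, Springer, 1970.
\bibitem[Ma]{Ma} R. Mayet, Some characterizations of the underlying division ring of a Hilbert lattice by automorphisms, \emph{Internat. J. Theoret. Phys.} \textbf{37} (1998), 109--114.
\bibitem[M1]{M1} M. Mori, Lattice isomorphisms between projection lattices of von Neumann algebras, \emph{Forum Math. Sigma} \textbf{8} (2020), e49.
\bibitem[M2]{M2} M. Mori, Ring isomorphisms of type II$_\infty$ locally measurable operator algebras, arXiv preprint, 2022.
\bibitem[N1]{N1} J. von Neumann, \emph{Continuous geometry}, Princeton University Press, 1960.
\bibitem[N2]{N2} J. von Neumann, Continuous geometries with a transition probability, \emph{Mem. Amer. Math. Soc.} \textbf{34} (1981), no. 252.
\bibitem[Pe]{Pe} G. K. Pedersen, \emph{C$^*$-algebras and their automorphism groups}, Academic Press, 1979.
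\bibitem[Pi1]{Pi1} C. Piron, Axiomatique quantique, \emph{Helv. Phys. Acta} \textbf{37} (1964), 439--468.
\bibitem[Pi2]{Pi2} C. Piron, \emph{Foundations of quantum physics}, Benjamin, 1976.
\bibitem[So]{So} M. P. Sol\`er, Characterization of Hilbert spaces by orthomodular spaces, \emph{Comm. Algebra} \textbf{23} (1995), 219--243.
\bibitem[To]{To} D. M. Topping, Asymptoticity and semimodularity in projection lattices, \emph{Pacific J. Math.} \textbf{20} (1967), 317--325.
\bibitem[Wi]{Wi} W. J. Wilbur, On characterizing the standard quantum logics, \emph{Trans. Amer. Math. Soc.} \textbf{233} (1977), 265--282.
\bibitem[Ye]{Ye} F. J. Yeadon, Finitely additive measures on projections in finite W$^*$-algebras, \emph{Bull. London Math. Soc.} \textbf{16} (1984), 145--150.
\end{thebibliography}

\end{document}
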